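\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\tikzset{vx/.style={circle,fill,inner sep=1.4pt}}

\title{Circular $r$-Colouring for Planar Graphs is NP-Complete for $2<r<4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular $r$-colouring places the vertices of a graph on a circle of circumference $r$ so that adjacent vertices are at least one apart. The least such $r$ is the circular chromatic number $\chi_c$. For planar graphs, deciding whether $\chi_c\le r$ is easy when $r=2$ or $r\ge4$, and is known to be NP-complete when $r=2+2/m$ for an integer $m\ge2$. We show that it is NP-hard for every real $r$ with $2<r<4$, and so NP-complete for every rational $r$ in this range. The main step is to prove that planar graphs with $\chi_c\le3$ are NP-hard to distinguish from planar graphs with $\chi_c=4$. This also shows that, unless $\mathrm P=\mathrm{NP}$, the best approximation ratio for the circular chromatic number of a planar graph is exactly $4/3$.
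\end{abstract}

\section{Introduction}

When conflicting tasks must be scheduled periodically, or interfering transmitters must be given channels from a cyclic band, it is natural to take the colours from a circle. For a real number $r\ge2$ and $x\in\mathbb R/r\mathbb Z$, let $\|x\|$ be the least absolute value of a real number representing $x$. A \emph{circular $r$-colouring} of a graph $G$ is a map $c:V(G)\to\mathbb R/r\mathbb Z$ such that $\|c(x)-c(y)\|\ge1$ for every edge $xy$. The \emph{circular chromatic number} $\chi_c(G)$ of a graph with at least one edge is the least $r$ for which such a map exists. It was introduced by Vince~\cite{vince} and has a large literature (see the survey~\cite{zhu-survey}).

We use the following standard facts from~\cite{vince,zhu-survey}. The graph $G$ has a circular $r$-colouring if and only if $\chi_c(G)\le r$. The number $\chi_c(G)$ is rational, its numerator is at most $|V(G)|$, and $\lceil\chi_c(G)\rceil=\chi(G)$. If $r=p/q$, then the colours may be taken to be multiples of $1/q$, so circular $r$-colourability is equivalent to having a homomorphism to a finite graph, the circular clique $K_{p/q}$.

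By the Four Colour Theorem~\cite{appel-haken}, a planar graph with an edge satisfies $2\le\chi_c\le4$. Every rational number in this interval occurs, as was shown by Moser~\cite{moser} for values up to $3$ and by Zhu~\cite{zhu-planar} for the rest.

For general graphs the complexity is well understood. The theorem of Hell and Ne\v{s}et\v{r}il~\cite{hell-nesetril} implies that deciding whether $\chi_c(G)\le r$ is NP-complete for each rational $r>2$. Hatami and Tusserkani~\cite{hatami} proved that deciding whether $\chi_c(G)=\chi(G)$ is NP-hard even if $\chi(G)$ is known. Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y~\cite{kowz} proved that, for rationals $2<r\le r'<4$, it is NP-hard to distinguish $\chi_c(G)\le r$ from $\chi_c(G)>r'$. This last statement does not carry over to planar graphs: when $r<3\le r'$, Gr\"otzsch's theorem~\cite{grotzsch} shows that it is enough to look for a triangle.

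The subject of this paper is the planar case.

\begin{problem}[\textsc{Planar Circular $r$-Colouring}]\label{pro:main}
\mbox{ }\\
Let $r$ with $2<r<4$ be fixed.\newline
Instance: A planar graph $G$.\newline
Question: Is $\chi_c(G)\le r$?
\end{problem}

The endpoints are excluded because $r=2$ asks whether $G$ is bipartite, while for $r\ge4$ the answer is always yes. Garey, Johnson and Stockmeyer~\cite{gjs} proved that Problem~\ref{pro:main} is NP-complete for $r=3$. MacGillivray and Siggers~\cite{macgillivray-siggers} did so for $r=2+1/k$, where $K_{p/q}$ is an odd cycle, and Esperet \textit{et al.}~\cite{esperet} refined this to planar graphs of given girth. Dross \textit{et al.}~\cite{dross} added the values $r=4t/(2t-1)$ with $t\ge2$. Together these results cover the sequence $3,\frac83,\frac52,\frac{12}5,\dots$. We know of no earlier result for any other value, and in particular none for $3<r<4$.

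We prove that Problem~\ref{pro:main} is NP-hard for every $r$, and NP-complete when $r$ is rational. The plan resembles that in the work of Eggemann, Havet and Noble~\cite{ehn} on $L(2,1)$-labelling of planar graphs. They pass from two-coloured perfect matchings to a constrained orientation of an auxiliary planar graph that does not depend on the span. They then insert gadgets which force any labelling to induce such an orientation. We start from their NP-completeness theorem, but use a different orientation problem and different gadgets.

In Section~\ref{sec:prelim} we show that our orientation problem is NP-complete, and in Section~\ref{sec:gadgets} we build the gadgets. In Section~\ref{sec:main} we prove that $\chi_c\le3$ is NP-hard to distinguish from $\chi_c=4$ for planar graphs, and deduce the main theorem. The deduction covers every $r$ except $5/2$ and $8/3$, for which we quote~\cite{macgillivray-siggers} and~\cite{dross}.

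\section{Preliminary results}\label{sec:prelim}

A \emph{two-coloured perfect matching} of a graph is a black and white colouring of its vertices such that each vertex shares its colour with precisely one of its neighbours. Our reduction begins with the following problem.

\begin{problem}[\textsc{Planar Cubic Two-Colourable Perfect Matching}]\label{pro:matching}
\mbox{ }\\
Instance: A planar cubic graph $G$.\newline
Question: Does $G$ have a two-coloured perfect matching?
\end{problem}

The next theorem was stated by Schaefer~\cite{schaefer} and proved in~\cite{ehn}.

\begin{theorem}\label{th:ehn}
Problem~\ref{pro:matching} is NP-complete.
\end{theorem}

Let $D$ be a graph in which every vertex has degree three or four. An orientation of $D$ is \emph{balanced} at a vertex if the outdegree and indegree of that vertex are congruent modulo three. For a vertex of degree three, this means that it is a source or a sink. For a vertex of degree four, it means that the indegree is two. The orientation is \emph{balanced} if it is balanced at every vertex.

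\begin{problem}[\textsc{Planar Balanced Orientation}]\label{pro:orientation}
\mbox{ }\\
Instance: A planar graph $D$ in which every vertex has degree three or four.\newline
Question: Does $D$ have a balanced orientation?
\end{problem}

This is the nowhere-zero $3$-flow problem for these graphs. The restriction on the degrees is essential later, so we prove that the problem is still hard under it.

We first ignore planarity. Let $G$ be a cubic graph and write $N[v]$ for the closed neighbourhood of $v$. Define a graph $D_0$ as follows. For each $v\in V(G)$ take two vertices $c_v^+,c_v^-$ and a cycle $Z_v$ of length eight. Name the vertices in one class of the bipartition of $Z_v$ as $p_{v,w}$ for $w\in N[v]$, and those in the other class as $n_{v,w}$ for $w\in N[v]$. Join $p_{v,w}$ to $c_w^+$ and $n_{v,w}$ to $c_w^-$. The vertices on the cycles have degree three and all other vertices have degree four.

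\begin{lemma}\label{le:d0}
The graph $D_0$ has a balanced orientation if and only if $G$ has a two-coloured perfect matching.
\end{lemma}

\begin{proof}
An orientation is balanced at every vertex of $Z_v$ precisely when the vertices $p_{v,w}$ are all sources and the vertices $n_{v,w}$ are all sinks, or the other way round. Colour $v$ black in the first case and white in the second. This gives a bijection between the two-colourings of $G$ and the orientations of $D_0$ that are balanced at all vertices of degree three.

Under this bijection, the indegree of $c_w^+$ is the number of black vertices in $N[w]$ and the indegree of $c_w^-$ is the number of white vertices in $N[w]$. So the orientation is balanced at these two vertices if and only if $N[w]$ has two vertices of each colour. Equivalently, $w$ shares its colour with precisely one neighbour.
\end{proof}

As in~\cite{ehn}, we remove crossings with a gadget that transmits two independent choices. Our \emph{uncrossing gadget} $U$ has vertices $x,s,y,t$, edges $xs,sy,yt,tx,st$, and one pendant edge at each of its four vertices, see Fig.~\ref{fig:u}. Thus $x$ and $y$ have degree three, while $s$ and $t$ have degree four.

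\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vx,label=above:$x$] (x) at (-1.1,0) {};
\node[vx,label=above:$y$] (y) at (1.1,0) {};
\node[vx,label=above right:$s$] (s) at (0,0.7) {};
\node[vx,label=below right:$t$] (t) at (0,-0.7) {};
\draw (x)--(s)--(y)--(t)--(x);
\draw (s)--(t);
\draw (x)--(-2,0) (y)--(2,0) (s)--(0,1.4) (t)--(0,-1.4);
\end{tikzpicture}
\caption{The uncrossing gadget $U$.}\label{fig:u}
\end{figure}

\begin{lemma}\label{le:uncross}
An orientation of the pendant edges of $U$ extends to an orientation that is balanced at $x,s,y,t$ if and only if both of the following hold.
\begin{itemize}
\item Exactly one of the pendant edges at $x$ and $y$ points into $U$.
\item Exactly one of the pendant edges at $s$ and $t$ points into $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider an orientation that is balanced at the four vertices. If $x$ and $y$ were both sources, then the head of the edge $st$ would have indegree at least three. In the same way they are not both sinks. So one is a source and the other is a sink, which gives the first condition. Each of $s,t$ now has one incoming and one outgoing edge among its edges to $x$ and $y$. Hence $st$ and the pendant edges at $s$ and $t$ form a directed path, which gives the second condition.

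Conversely, suppose that both conditions hold. Make each of $x,y$ a source or a sink in agreement with its pendant edge, and orient $st$ so as to complete a directed path. The result is balanced at all four vertices.
\end{proof}

\begin{proposition}\label{prop:orientation}
Problem~\ref{pro:orientation} is NP-complete.
\end{proposition}

\begin{proof}
The problem is clearly in NP. Given an instance $G$ of Problem~\ref{pro:matching}, construct $D_0$. Draw it in the plane so that two edges cross at most once and no three edges cross at one point. In a small disc around a crossing insert a copy of $U$, so that the two halves of one edge become the pendant edges at $x$ and $y$, and the two halves of the other become the pendant edges at $s$ and $t$. This removes one crossing, and all degrees are still three or four. By Lemma~\ref{le:uncross} it does not change whether a balanced orientation exists.

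After polynomially many such steps we obtain a planar graph $D$. The result follows from Lemma~\ref{le:d0} and Theorem~\ref{th:ehn}.
\end{proof}

\section{Circular $r$-colouring for $2<r<4$ fixed}\label{sec:gadgets}

We need two kinds of gadget. The first is placed inside a face of length four, and a single graph serves for all $r<4$. The second replaces an edge, depends on $r$, and is needed only when $r<3$.

\subsection{The face gadget}

We measure how a closed walk winds around the circle of colours. This is a standard device, see for example~\cite{devos,kowz}. Let $c$ be a circular $r$-colouring of a graph, where $r<4$. For an ordered pair $(x,y)$ of adjacent vertices, let $d(x,y)$ be the representative of $c(y)-c(x)$ in $[1,r-1]$, and put
\[
w(x,y)=\frac{2\,d(x,y)}{r}-1 .
\]
Since $d(y,x)=r-d(x,y)$, we have $w(y,x)=-w(x,y)$. Moreover
\begin{equation}\label{eq:half}
|w(x,y)|\le 1-\frac2r<\frac12 .
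\end{equation}
The \emph{weight} of a walk is the sum of $w$ over its steps.

\begin{lemma}\label{le:winding}
In a circular $r$-colouring with $r<4$, the following hold.
\begin{enumerate}
\item Every closed walk of length four has weight $0$.
\item Every closed walk of length three has weight $1$ or $-1$. On each of its steps, $w$ is non-zero and has the same sign as this weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a closed walk of length $\ell$, the values of $d$ add up to $kr$ for some integer $k$. So the weight is $2k-\ell$, an integer with the same parity as $\ell$. By~\eqref{eq:half} its absolute value is less than $\ell/2$. This determines the possible weights for $\ell=3$ and $\ell=4$. When $\ell=3$, any two steps contribute less than $1$ in absolute value, so the remaining step has the sign of the total.
\end{proof}

The \emph{face gadget} $Q$ is shown in Fig.~\ref{fig:q}. It consists of a cycle $a_1a_2a_3a_4$, called the \emph{rim}, together with vertices $b_1,b_2,b_3,b_4$ and $z$. For each $i$, the vertex $b_i$ is adjacent to $a_i$, $a_{i+1}$ and $z$. Subscripts are taken modulo four.

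\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vx,label=above left:$a_1$] (a1) at (-1.8,1.8) {};
\node[vx,label=above right:$a_2$] (a2) at (1.8,1.8) {};
\node[vx,label=below right:$a_3$] (a3) at (1.8,-1.8) {};
\node[vx,label=below left:$a_4$] (a4) at (-1.8,-1.8) {};
\node[vx,label=above:$b_1$] (b1) at (0,0.9) {};
\node[vx,label=right:$b_2$] (b2) at (0.9,0) {};
\node[vx,label=below:$b_3$] (b3) at (0,-0.9) {};
\node[vx,label=left:$b_4$] (b4) at (-0.9,0) {};
\node[vx,label=above right:$z$] (z) at (0,0) {};
\draw (a1)--(a2)--(a3)--(a4)--(a1);
\draw (a1)--(b1)--(a2)--(b2)--(a3)--(b3)--(a4)--(b4)--(a1);
\draw (b1)--(z)--(b3) (b2)--(z)--(b4);
\end{tikzpicture}
\caption{The face gadget $Q$.}\label{fig:q}
\end{figure}

\begin{lemma}\label{le:face}
The graph $Q$ has the following properties.
\begin{enumerate}
\item Every proper $3$-colouring of the rim extends to a proper $3$-colouring of $Q$.
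\item In every circular $r$-colouring of $Q$ with $r<4$, two of the four numbers $w(a_i,a_{i+1})$ are positive and two are negative.
\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
\begin{enumerate}
\item Two opposite vertices of the rim have the same colour, say $a_1$ and $a_3$. Give each $b_i$ the colour that is missing from $a_i$ and $a_{i+1}$. Every $b_i$ is adjacent to $a_1$ or $a_3$, so their common colour is available for $z$.

\item Let $T_i$ be the weight of the closed walk $a_i,a_{i+1},b_i,a_i$, and let $S_i$ be the weight of the closed walk $z,b_{i-1},a_i,b_i,z$. Together these eight walks traverse each rim edge once, from $a_i$ to $a_{i+1}$, and every other edge once in each direction. Hence $\sum_i(T_i+S_i)$ is the weight of the rim. By Lemma~\ref{le:winding}, the rim has weight $0$ and each $S_i$ is $0$. So $T_1+T_2+T_3+T_4=0$. By the same lemma, $T_i=\pm1$ and $w(a_i,a_{i+1})$ has the sign of $T_i$. \qedhere
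\end{enumerate}
\end{proof}

\subsection{The edge gadgets}

An \emph{edge gadget} is a plane graph with two distinct \emph{terminals} $x,y$ on its outer face. Replacing an edge of a planar graph by an edge gadget preserves planarity. Two edge gadgets are joined \emph{in series} by identifying a terminal of one with a terminal of the other, and the result is again an edge gadget.

Fix $r$. We call an edge gadget a \emph{$\theta$-link} if a colouring $c$ of its terminals extends to a circular $r$-colouring exactly when $\|c(x)-c(y)\|\le\theta$. We call it a \emph{$\varphi$-spacer} if $c$ extends exactly when $\|c(x)-c(y)\|\ge\varphi$. A single edge is a $1$-spacer. Describing gadgets by the colour differences that they allow is familiar from the construction of graphs with a prescribed circular chromatic number, see for instance~\cite{pan-zhu}.

For the rest of this subsection let $2<r<3$ and put $\eta=r-2$, so that $0<\eta<1$. Along a path of length two, the possible differences between the colours of the ends are represented by $[2,2r-2]$, which is $[-\eta,\eta]$ modulo $r$. Thus this path is an $\eta$-link. The next lemma allows us to add $\eta$ modulo $1$.

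\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node[vx,label=above:$u$] (u) at (0,1) {};
\node[vx,label=below:$v$] (v) at (0,-1) {};
\node[vx,label=left:$x$] (x) at (-2,0) {};
\node[vx,label=right:$y$] (y) at (2,0) {};
\node[vx] (m) at (-1,-0.5) {};
\node[vx] (n) at (1,-0.5) {};
\draw (u)--(x)--(m)--(v)--(n)--(y)--(u);
\draw[dashed,thick] (u)--node[right]{$\theta$}(v);
\end{tikzpicture}
\caption{A $(\theta+\eta-1)$-link. The dashed line stands for a $\theta$-link.}\label{fig:link}
\end{figure}

\begin{lemma}\label{le:step}
Suppose that there is a $\theta$-link, where $0\le\theta<1$. If $\theta+\eta<1$, then there is a $(\theta+\eta)$-link. If $\theta+\eta\ge1$, then there is a $(\theta+\eta-1)$-link.
\end{lemma}

\begin{proof}
In the first case join the $\theta$-link in series with a path of length two.

In the second case take a $\theta$-link with terminals $u,v$. Add two vertices $x,y$, and join each of them to $u$ by an edge and to $v$ by a path of length two, see Fig.~\ref{fig:link}. This is an edge gadget with terminals $x,y$.

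Let $c$ be a circular $r$-colouring of this gadget. After rotating and reflecting the circle, we may assume that $c(u)=0$ and that $c(v)$ has a representative in $[0,\theta]$. Then $c(x)$ has a representative $s$ in $[-\eta,\theta+\eta]$. Since $x$ is adjacent to $u$, we have $|s|\ge1$. As $\eta<1$, it follows that $s\in[1,\theta+\eta]$. The same holds for $y$, so $\|c(x)-c(y)\|\le\theta+\eta-1$.

Conversely, suppose that $\|c(x)-c(y)\|\le\theta+\eta-1$. After a rotation, we may assume that both colours lie in $[1,\theta+\eta]$. Put $c(u)=0$ and $c(v)=\theta$, and extend this to the $\theta$-link. Because $\theta+\eta<r-1$, the edges $ux$ and $uy$ are properly coloured. Both $c(x)$ and $c(y)$ lie in $[\theta,\theta+\eta]$, so the two paths can be coloured as well.
\end{proof}

Write $\{a\}$ for the fractional part of a real number $a$.

\begin{lemma}\label{le:spacer}
For every integer $i\ge1$ there is a $(1-\{ir\})$-spacer.
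\end{lemma}

\begin{proof}
Since $\{r\}=\eta$, Lemma~\ref{le:step} and induction on $i$ give a $\theta$-link with $\theta=\{ir\}$. Join an edge $xm$ in series with such a link from $m$ to $y$. In any circular $r$-colouring, the triangle inequality gives $\|c(x)-c(y)\|\ge1-\theta$.

Conversely, if this inequality holds, then we may assume that $c(x)=0$ and that $c(y)$ is represented by some $s\in[1-\theta,r/2]$. Put $c(m)=\max(s,1)$. This number lies in $[1,r/2]$ and is within $\theta$ of $s$, so the colouring extends to the whole gadget.
\end{proof}

\subsection{Summary}

We can now choose an edge gadget for almost every $r$.

\begin{theorem}\label{th:gadget}
Let $2<r<4$ with $r\notin\{5/2,8/3\}$. Then there is a $\varphi$-spacer with $r/4<\varphi\le r/3$.
\end{theorem}

\begin{proof}
If $r\ge3$, then a single edge will do. So let $r<3$, in which case $(r/4,r/3]$ is contained in $(0,1)$.

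If $r$ is irrational, then the numbers $1-\{ir\}$ are dense in $(0,1)$, and Lemma~\ref{le:spacer} gives the result.

Now let $r=p/q$ in lowest terms. Then the numbers $1-\{ir\}$ include $j/q$ for every integer $j$ with $1\le j\le q$. By Lemma~\ref{le:spacer}, it is enough to find an integer $j$ with $p/4<j\le p/3$. If $p\ge12$, this interval has length at least one and so contains an integer. Take $j=2$ if $p\in\{6,7\}$, and $j=3$ if $p\in\{9,10,11\}$. Since $2<p/q<3$ forces $p\ge5$, only $p=5$ and $p=8$ remain. These correspond to $r=5/2$ and $r=8/3$.
\end{proof}

\section{Planar circular $r$-colouring is NP-complete for $2<r<4$}\label{sec:main}

Let $D$ be an instance of Problem~\ref{pro:orientation}. We construct a planar graph $K$, independent of $r$, which is $3$-colourable if $D$ has a balanced orientation and has $\chi_c(K)=4$ otherwise.

We may assume that $D$ is connected, since otherwise we treat each component separately and take the disjoint union of the results. If $D$ has a bridge, then it has no balanced orientation, because summing outdegree minus indegree over one side of the bridge gives $\pm1$. In that case we let $K=K_4$. So assume from now on that $D$ is connected and bridgeless.

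Embed $D$ in the plane and let $P$ be its dual. Then $P$ is a connected plane multigraph without loops, and each of its faces is bounded by a closed walk of length three or four. Traverse each of these walks with its face on the left. Given an orientation of $P$, call a step of a walk \emph{forward} if it agrees with the orientation and \emph{backward} if not. We say that the orientation is \emph{good} if the following hold.
\begin{itemize}
\item Around each face of length three, the steps are all forward or all backward.
\item Around each face of length four, two steps are forward and two are backward.
\end{itemize}
Orient each edge of $D$ so that it crosses the corresponding edge of $P$ from left to right. Then the forward steps around a face of $P$ correspond to the edges leaving the corresponding vertex of $D$. Hence $P$ has a good orientation if and only if $D$ has a balanced orientation.

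To obtain $K$, draw a copy of $Q$ in each face of $P$ of length four, with the boundary walk of the face as its rim. Then replace each class of parallel edges by a single edge. The graph $K$ is planar and can be constructed in polynomial time. Two opposite vertices of a rim may coincide in $K$. This does no harm, since a colouring of $K$ still induces a colouring of $Q$.

The first of the next two lemmas uses Tutte's duality between flows and colourings~\cite{tutte}.

\begin{lemma}\label{le:yes}
If $P$ has a good orientation, then $K$ is $3$-colourable.
\end{lemma}

\begin{proof}
Around each face of $P$, the number of forward steps minus the number of backward steps is divisible by three. Summing over the faces inside a cycle shows that the same holds around every cycle of $P$. So there is a map $f:V(P)\to\mathbb Z_3$ such that $f(y)=f(x)+1$ whenever an edge is oriented from $x$ to $y$. This is a proper $3$-colouring of $P$. By the first part of Lemma~\ref{le:face}, it extends to each copy of $Q$.
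\end{proof}

\begin{lemma}\label{le:no}
If $K$ has a circular $r$-colouring for some $r<4$, then $P$ has a good orientation.
\end{lemma}

\begin{proof}
Define $w$ from the colouring as in Section~\ref{sec:gadgets}. Each edge $xy$ of $P$ lies on a face of length three or on the rim of a copy of $Q$. In either case it lies in a triangle of $K$, so $w(x,y)\ne0$ by Lemma~\ref{le:winding}. Orient it from $x$ to $y$ if $w(x,y)>0$, and from $y$ to $x$ otherwise. The condition on faces of length three holds by the second part of Lemma~\ref{le:winding}. The condition on faces of length four holds by the second part of Lemma~\ref{le:face}.
\end{proof}

Together with Proposition~\ref{prop:orientation} and the Four Colour Theorem, these two lemmas prove the following.

\begin{theorem}\label{th:gap}
It is NP-hard to distinguish planar graphs with $\chi_c\le3$ from planar graphs with $\chi_c=4$.
\end{theorem}

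The inequality $\chi_c(G)<4$ is certified by a homomorphism to some $K_{p/q}$ with $p/q<4$ and $p\le|V(G)|$. So Theorem~\ref{th:gap} also shows that deciding whether a planar graph has $\chi_c<4$ is NP-complete. It determines the approximability of $\chi_c$ as well.

\begin{corollary}\label{cor:approx}
There is a polynomial time algorithm which, given a planar graph $G$ with at least one edge, returns a number between $\chi_c(G)$ and $\frac43\chi_c(G)$. Unless $\mathrm P=\mathrm{NP}$, the constant $\frac43$ cannot be reduced.
\end{corollary}

\begin{proof}
The second statement is immediate from Theorem~\ref{th:gap}. For the first, return $2$ if $G$ is bipartite. Otherwise compute the length $g$ of a shortest odd cycle. This cycle shows that $\chi_c(G)\ge2g/(g-1)$.

If $g=3$, return $4$. If $g\in\{5,7,9\}$, return $3$; here $9/4\le\chi_c(G)\le3$, because triangle-free planar graphs are $3$-colourable~\cite{grotzsch}. If $g\ge11$, return $5/2$; here $2<\chi_c(G)\le5/2$, because planar graphs of odd girth at least $11$ have a circular $5/2$-colouring~\cite{dvorak-postle,cranston-li}.
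\end{proof}

It remains to insert the edge gadgets.

\begin{lemma}\label{le:replace}
Let $0<\varphi\le r/2$, and let $K'$ be obtained from a graph $K$ by replacing every edge with a $\varphi$-spacer. Then $\chi_c(K')\le r$ if and only if $\chi_c(K)\le r/\varphi$.
\end{lemma}

\begin{proof}
By the definition of a spacer, a map $c:V(K)\to\mathbb R/r\mathbb Z$ extends to a circular $r$-colouring of $K'$ if and only if $\|c(x)-c(y)\|\ge\varphi$ for every edge $xy$ of $K$. After scaling the circle by $1/\varphi$, these maps are exactly the circular $(r/\varphi)$-colourings of $K$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Problem~\ref{pro:main} is NP-hard for every real $r$ with $2<r<4$, and NP-complete for every rational $r$ in this range.
\end{theorem}

\begin{proof}
For rational $r$ the problem is in NP, since it asks for a homomorphism to a fixed finite graph. Deciding whether a planar graph has a homomorphism to $K_{5/2}=C_5$ is NP-complete by~\cite{macgillivray-siggers}, and the same holds for $K_{8/3}$ by~\cite{dross}.

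For any other $r$, fix a $\varphi$-spacer as in Theorem~\ref{th:gadget}, so that $3\le r/\varphi<4$. Given a planar graph $K$, replace each of its edges by this spacer. The resulting graph $K'$ is planar and is constructed in linear time. By Lemma~\ref{le:replace}, we have $\chi_c(K')\le r$ if $\chi_c(K)\le3$, and $\chi_c(K')>r$ if $\chi_c(K)=4$. The result now follows from Theorem~\ref{th:gap}.
\end{proof}

\end{document}
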